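\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title[Sets with few special directions]{An elementary proof of the non-existence of sets with few special directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime. Ghidelli, Kiss and Somlai used Weil's bound and discrepancy estimates to show that no subset of $\Fp^2$ has exactly $k$ special directions when $4\le k\le\sqrt p/(16+8\log p)$. We give a short, self-contained proof that needs neither tool and covers the larger range $4\le k\le\sqrt p/100$. Weil's theorem is replaced by a counting argument based on Newton's identities. If one does allow Weil's theorem, the range extends to $4\le k<\sqrt p/2$.
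\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $S\subseteq\Fp^2$. Each nonzero linear form $\ell$ on $\Fp^2$ defines a \emph{projection function}
\[
 \pi_\ell(t)=\#\{z\in S:\ell(z)=t\},\qquad t\in\Fp.
\]
The direction $\ker\ell$ is \emph{special} for $S$ if $\pi_\ell$ is not constant. Unless all $p+1$ directions are special, we have $|S|=np$ for an integer $n$, and each line in a non-special direction meets $S$ in $n$ points.

When $n=1$, a direction is special precisely when some line in that direction joins two points of $S$. By the theorem of R\'edei and Megyesi \cite{redei}, there are then at least $(p+3)/2$ special directions, unless $S$ is a line. The study of larger sets began with Ghidelli \cite{ghidelli}. Kiss and Somlai \cite{KS} found that the triangle $\{(x,y):0\le y<x\le p-1\}$ has only three special directions. They also showed that, for a set with $k\ge2$ special directions, the projection functions agree modulo $p$ with polynomials of degree at most $k-2$. Adriaensen, Sz\H{o}nyi and Weiner \cite{ASW} asked whether each fixed $k\ge4$ occurs for only finitely many primes. This was settled by the following theorem.

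\begin{theorem}[Ghidelli, Kiss and Somlai {\cite[Theorem~1.3]{GKS}}]\label{thm:GKS}
If $p$ is a prime and
\[
 4\le k\le\frac18\,\frac{\sqrt p}{2+\log p},
\]
then no subset of $\Fp^2$ has exactly $k$ special directions.
\end{theorem}

For $k=4$, Wang \cite{Wang} has given a computer-assisted classification, in which the largest prime is $17$. For general $k$ we know of no proof other than that of \cite{GKS}. In this paper we prove a stronger statement by elementary means.

\begin{theorem}\label{thm:main}
If $p$ is a prime and $4\le k\le\sqrt p/100$, then no subset of $\Fp^2$ has exactly $k$ special directions.
\end{theorem}

We keep the starting point of \cite[Section~6]{GKS}: the variances of the $k$ special projection functions add up to at most $p^2/4$. In \cite{GKS} each of these variances is then shown to be close to $p^2/12$. This involves deleting full lines from $S$, quoting the degree bound of \cite{KS}, deriving a discrepancy estimate from Weil's bound \cite{Weil}, and converting discrepancy into moments by partial summation. In particular, that proof rests on the Riemann hypothesis for curves over finite fields.

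Our observation is that equidistribution is much more than one needs. A projection of variance at most $p^2/(4k)$ has a normalized exponential sum of absolute value at least $1-5/k$. For large $k$ it therefore suffices to beat the trivial bound by a factor $1-5/k$, and a counting argument achieves this for degrees up to a constant times $\sqrt p$. For small $k$ the same counting argument suffices, once $1-5/k$ is replaced by a lower bound read off from the Fourier series of $x^2$.

Section~\ref{sec:sums} contains the upper and lower bounds for exponential sums. In Section~\ref{sec:projection} we give short proofs of the two known facts about projection functions that we use. Section~\ref{sec:proof} combines them. No result from the references is used in the proofs of Theorems~\ref{thm:GKS} and~\ref{thm:main}.

\section{Two exponential-sum estimates}\label{sec:sums}

From now on $p$ is odd. We write $e_p(t)=\exp(2\pi\mathrm{i}t/p)$, and $\E$ denotes the average over a finite set. The variable $t$ runs over $\Fp$.

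\subsection{An upper bound from the degree}

The next lemma combines Mordell's moment count \cite{Mordell} with the use of shifts and H\"older's inequality familiar from Vinogradov's method \cite{Vinogradov}. Both devices are classical, and we claim no novelty for them; see \cite{Kerr} for their use on incomplete Gauss sums.

\begin{lemma}\label{lem:upper}
If $P\in\Fp[t]$ has degree $m+1$, where $1\le m\le p-2$, then
\[
 \bigl|\E_t\,e_p(P(t))\bigr|^m\le\frac{m+1}{2\sqrt p}.
\]
\end{lemma}

\begin{proof}
For $x\in\Fp^m$ put $s_j(x)=x_1^j+\dots+x_m^j$ and $s(x)=(s_1(x),\dots,s_m(x))$. Since $m<p$, Newton's identities recover the polynomial $\prod_i(X-x_i)$ from $s(x)$. Hence the map $s$ is at most $m!$-to-one.

By Taylor's formula,
\[
 \sum_{i=1}^mP(t+x_i)
 =mP(t)+\sum_{j=1}^{m+1}s_j(x)\frac{P^{(j)}(t)}{j!}
 =mP(t)+\sum_{j=0}^mc_j(x)t^j,
\]
where the last equality defines the $c_j(x)$. As $P^{(j)}$ has degree exactly $m+1-j$, the vector $c(x)=(c_1(x),\dots,c_m(x))$ is the image of $s(x)$ under an invertible linear map. So $x\mapsto c(x)$ is also at most $m!$-to-one.

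Let $A=\E_t\,e_p(P(t))$, and for $c\in\Fp^m$ let
\[
 T(c)=\E_t\,e_p\bigl(mP(t)+c_1t+\dots+c_mt^m\bigr).
\]
Translating the variable does not change $A$, so
\[
 A^m=\E_t\,\E_x\,e_p\Bigl(\sum_{i=1}^mP(t+x_i)\Bigr)
 =\E_x\,e_p(c_0(x))\,T(c(x)).
\]
H\"older's inequality now gives
\[
 |A|^{2m^2}\le\E_x|T(c(x))|^{2m}\le m!\;\E_c|T(c)|^{2m}.
\]
Expand $|T(c)|^{2m}$ as an average over $y,y'\in\Fp^m$. Averaging over $c$ removes the terms with $s(y)\ne s(y')$, and the other terms have absolute value $1$. Thus
\[
 \E_c|T(c)|^{2m}\le\frac{\#\{(y,y'):s(y)=s(y')\}}{p^{2m}}\le\frac{m!}{p^m}.
\]
Therefore $|A|^m\le(m!)^{1/m}/\sqrt p$. Finally, $(m!)^{1/m}\le(m+1)/2$ by the inequality of arithmetic and geometric means.
\end{proof}

\subsection{A lower bound from the second moment}

For $f\colon\Fp\to\mathbb Z$ put
\[
 \beta(f)=\max_{h\in\Fp^\times}\bigl|\E_t\,e_p(hf(t))\bigr|.
\]

\begin{lemma}\label{lem:lower}
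Let $k\ge4$ be an integer, and let $f\colon\Fp\to\mathbb Z$ satisfy $\E f^2\le(p^2-1)/(4k)$. Then
\begin{equation}\label{eq:lower}
 \beta(f)\ge\frac{k-5}{k}\qquad\text{and}\qquad\beta(f)\ge\frac{k-3}{2k}.
\end{equation}
Consequently $\beta(f)^{k-3}>1/200$.
\end{lemma}

\begin{proof}
Write $\beta=\beta(f)$. From $\cos\theta\ge1-\theta^2/2$ we get
\[
 \beta\ge\E_t\cos\frac{2\pi f(t)}p\ge1-\frac{\pi^2}{2k}\ge\frac{k-5}k.
\]

For the second bound we use, for real $x$,
\[
 x^2\ge\frac1{12}+\sum_{h=1}^\infty\frac{(-1)^h\cos2\pi hx}{\pi^2h^2}.
\]
Indeed, the right-hand side is the Fourier series of $x^2$ on $[-\frac12,\frac12]$, so it equals the squared distance from $x$ to $\mathbb Z$. Substitute $x=f(t)/p$ and average over $t$. Since $p$ is odd, the terms with $p\mid h$ add up to $-1/(12p^2)$. The other terms contribute at least $-\beta\sum_{p\nmid h}(\pi h)^{-2}=-\beta(1-p^{-2})/6$. Hence
\[
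 \frac{1-p^{-2}}{4k}\ge\frac{\E f^2}{p^2}\ge(1-p^{-2})\Bigl(\frac1{12}-\frac\beta6\Bigr),
\]
which gives $\beta\ge(k-3)/(2k)$.

For $k=4,5,6,7$, the second bound shows that $\beta^{k-3}$ is at least $\frac18$, $\frac1{25}$, $\frac1{64}$, $\frac{16}{2401}$, respectively, and each of these exceeds $\frac1{200}$. For $k\ge8$ we have $k(k-5)\ge(k-3)^2-1\ge\frac{24}{25}(k-3)^2$, so the first bound and the Cauchy--Schwarz inequality give
\[
 (k-3)\log\frac1\beta\le(k-3)\int_{k-5}^k\frac{du}u
 \le\frac{5(k-3)}{\sqrt{k(k-5)}}\le\frac{25}{\sqrt{24}}<\log200.\qedhere
\]
\end{proof}

\section{Projection functions}\label{sec:projection}

Let $S\subseteq\Fp^2$ have exactly $k$ special directions $\ker\ell_1,\dots,\ker\ell_k$, where $2\le k\le p$. Write $|S|=np$ and put $f_i=\pi_{\ell_i}-n$. Each $f_i$ is integer-valued and has mean zero.

Part (a) below and identity \eqref{eq:reconstruction} are taken, with their proofs, from \cite[Section~6 and Proposition~3.3]{GKS}. The degree bound in part (b) is due to Kiss and Somlai \cite{KS}. We derive it from \eqref{eq:reconstruction} by the standard device of removing one summand at a time with a difference operator.

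\begin{proposition}\label{prop:projection}
With this notation:
\begin{enumerate}
\item[(a)] $\sum_{i=1}^k\E f_i^2=n(p-n)\le(p^2-1)/4$;
\item[(b)] each $f_i$ agrees modulo $p$ with a nonconstant polynomial in $\Fp[t]$ of degree at most $k-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $p+1$ lines through a point $z$ cover every other point once, so their intersection numbers with $S$ add up to $np+p\one_S(z)$. Subtracting $n$ for each line cancels the non-special directions and leaves
\begin{equation}\label{eq:reconstruction}
 \sum_{i=1}^kf_i(\ell_i(z))=p\one_S(z)-n.
\end{equation}

(a) Square \eqref{eq:reconstruction} and average over $z$. For $i\ne j$ the map $(\ell_i,\ell_j)$ is a bijection of $\Fp^2$, so the corresponding cross term is $(\E f_i)(\E f_j)=0$. The right-hand side gives $n(p-n)$, which is at most $(p^2-1)/4$ because $p$ is odd.

(b) We may take $i=1$. For $2\le j\le k$ choose $v_j$ with $\ell_j(v_j)=0$ and $\ell_1(v_j)=1$. The operator $F(z)\mapsto F(z+v_j)-F(z)$ annihilates the $j$th summand of \eqref{eq:reconstruction}. On the first summand it acts as $\Delta$, where $\Delta f(t)=f(t+1)-f(t)$. Applying all $k-1$ of these commuting operators to \eqref{eq:reconstruction} gives $\Delta^{k-1}f_1\equiv0\pmod p$. By Newton's interpolation formula,
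\[
 f_1(t)\equiv\sum_{r=0}^{k-2}\Delta^rf_1(0)\binom tr\pmod p
 \qquad(0\le t\le p-1).
\]
As $k-2<p$, this is a polynomial over $\Fp$ of degree at most $k-2$.

Suppose that it is constant. The values of $\pi_{\ell_1}$ lie in $\{0,\dots,p\}$, are congruent modulo $p$, and are not all equal, so each is $0$ or $p$. Then $S$ is a union of parallel lines and no other direction is special, contrary to $k\ge2$.
\end{proof}

\section{Sets with few special directions}\label{sec:proof}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $S$ has exactly $k$ special directions, where $4\le k\le\sqrt p/100$. Then $p$ is odd and $k\le p$. By Proposition~\ref{prop:projection}, some $f=f_i$ satisfies $\E f^2\le(p^2-1)/(4k)$, and it agrees modulo $p$ with a polynomial $P$ of degree $d$, where $1\le d\le k-2$.

Lemma~\ref{lem:lower} gives $\beta(f)^{k-3}>1/200$. In particular $d\ge2$, since a linear $P$ would give $\beta(f)=0$. Using $\beta(f)\le1$ and applying Lemma~\ref{lem:upper} to the polynomials $hP$, $h\in\Fp^\times$, we obtain
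\[
 \frac1{200}<\beta(f)^{k-3}\le\beta(f)^{d-1}\le\frac d{2\sqrt p}<\frac k{2\sqrt p}\le\frac1{200},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GKS}]
The hypothesis is $\sqrt p\ge8k(2+\log p)$ with $k\ge4$. It gives $\sqrt p>64$, so $\log p>8$. Using it again gives $\sqrt p>320$, so $\log p>11$. Hence $\sqrt p>104k$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
The second bound in \eqref{eq:lower} shows why $k=3$ is different. For the triangle, each special projection function takes every value $0,\dots,p-1$ once. Thus $\E f_i^2=(p^2-1)/12$ and $\beta(f_i)=0$, and that bound holds with equality.
\end{remark}

\subsection{A better constant from Weil's bound}

Weil's theorem \cite{Weil} states that $|\E_t\,e_p(P(t))|\le(d-1)/\sqrt p$ for every $P\in\Fp[t]$ of degree $d$ with $1\le d<p$. Quoting it in place of Lemma~\ref{lem:upper} improves the constant in Theorem~\ref{thm:main}.

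\begin{proposition}
If $p$ is a prime and $4\le k<\sqrt p/2$, then no subset of $\Fp^2$ has exactly $k$ special directions.
\end{proposition}

\begin{proof}
Given such a set, choose $f$ as in the proof of Theorem~\ref{thm:main}. By \eqref{eq:lower} and Weil's theorem,
\[
 \frac{k-3}{2k}\le\beta(f)\le\frac{k-3}{\sqrt p},
\]
so $k\ge\sqrt p/2$, a contradiction.
\end{proof}

\begin{remark}
For quadratic $P$, the estimate behind this proof is
\[
 \E f^2\ge\frac{p^2-1}{12}-\frac{p^2-1}{6\sqrt p}.
\]
These two terms already appear, together with a logarithmic error term, in Wang's variance bound for quadratics \cite[Section~6]{Wang}.
\end{remark}

\end{document}
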